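\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bK}{\overline{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tX}{\tilde X}
\newcommand{\tY}{\tilde Y}
\newcommand{\tF}{\tilde F}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
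\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}

\begin{document}
\title[Principal bundles over elliptic varieties]{Gromov's ellipticity of principal bundles over elliptic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification.} Primary 14L30, 14M20; Secondary 14R20, 32Q56}
\keywords{Gromov ellipticity, spray, principal bundle, torus action, affine cone}

\begin{abstract}
We prove that a connected principal bundle under a linear algebraic group over an algebraically elliptic variety, complete or not, is algebraically elliptic if and only if its invertible functions are constant. In particular, every nontrivial principal $\G_m$-bundle over a complete elliptic variety is elliptic, which answers a question of Zaidenberg.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The ground field $\bk$ is algebraically closed of characteristic zero. Varieties are irreducible and separated, principal bundles are locally trivial in the \'etale topology, and a \emph{unit} is an invertible regular function. Sprays and Gromov's ellipticity are understood in the algebraic sense; see \cite{Gro89}, \cite{For17}, and the survey \cite{Zai24}.

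Let $L$ be a line bundle on a smooth variety $X$ and $L^\times$ be the complement of its zero section. If $L^\times$ is elliptic, then so is $X$ \cite[3.5B$''$]{Gro89}. The opposite direction is harder because the fiber $\G_m$ is not elliptic. Kaliman and Zaidenberg \cite{KZ24b} obtained it when $X$ is covered by complete rational curves that have their two-orbit property and on which $L$ is nontrivial. Criteria of this type were applied to ample bundles on uniformly rational varieties \cite{AKZ24}, on cubic hypersurfaces \cite{KZ25}, and on quartic double spaces \cite{DKZ26}. Without a positivity assumption on $L$ one has the following theorem of Kaliman \cite{Kal25}.

\begin{thm}\label{int.t1}
If $X$ is complete and stably uniformly rational and $L$ is nontrivial, then $L^\times$ is elliptic.
\end{thm}

Over $\mathbb C$ this covers all smooth complete stably rational varieties \cite[Corollary 1.7]{Ban25}. The class of elliptic varieties is larger. It contains all smooth complete retract rational varieties \cite{Ban24, Kal26}, some projective varieties that are not stably rational \cite{DKZ26}, and many varieties without complete curves. So one asks:

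\medskip
\noindent{\bf Question 1.} \emph{Let $X$ be elliptic. For which $L$ is $L^\times$ elliptic?}
\medskip

Whether every ample $L$ on a projective $X$ will do was left open in the introduction of \cite{KZ24b}. Zaidenberg asked whether every nontrivial $L$ will do when $X$ is complete and has the strengthened curve-orbit property \cite[Question 2]{Kal25}. We answer Question 1 with no assumption on $X$, and for all linear structure groups. An elliptic variety has only constant units, and this turns out to be the only obstruction.

\begin{thm}\label{int.t2}
Let $X$ be an elliptic variety, $G$ be a linear algebraic group, and $Y\to X$ be a principal $G$-bundle with $Y$ connected. Then $Y$ is elliptic if and only if all units on $Y$ are constant.
\end{thm}

\begin{cor}\label{int.c1}
Let $L_1,\dots,L_s$ be line bundles on a smooth variety $X$. Then $L_1^\times\times_X\dots\times_XL_s^\times$ is elliptic if and only if $X$ is elliptic and $L_1,\dots,L_s$ are linearly independent over $\mathbb Z$ in $\Pic X$. If $X$ is complete, then $L^\times$ is elliptic if and only if $X$ is elliptic and $L$ is nontrivial.
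\end{cor}

Thus both questions quoted above have a positive answer. In particular, a punctured affine cone over a smooth projective variety $X$ of positive dimension is elliptic exactly when $X$ is. Theorem \ref{int.t2} is deduced from a criterion for group actions that need not be free (Theorem \ref{main.t1}). We also treat torsors under twisted tori and a class of bundles with homogeneous fibers (Theorems \ref{oth.t1} and \ref{oth.t2}). Example \ref{oth.e1} shows the limits of these statements. In particular, for $G=\PGL_2$ the ellipticity of $Y$ does not imply that of $X$.

Here is the idea of the proof for $Y=L^\times$. Sprays on $X$ lift to $Y$, so the problem is to find sprays in the vertical direction. The absence of nonconstant units implies that some composition $F\colon U\times\A^N\to Y$ of sprays is a dominant map $\A^N\to Y$ for a given $u\in U$ (Section \ref{orb}). A vertical tangent vector is produced by a curve
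\[
t\longmapsto q(t)^m\cdot F(u,a(t)),\qquad q(0)=1,\quad q'(0)\neq0,\quad a(0)=a'(0)=0,
\]
where $q$ is a polynomial and the dot is the $\G_m$-action. The factor $q(t)^m$ is singular at the roots of $q$. Since $F$ is dominant, one can give $a(t)$ poles at these roots which cancel the singularities. The required polar parts depend on $u$ algebraically rather than rationally. We therefore use all conjugate polar parts at once, placing them at conjugate roots of $q$. The resulting curve depends regularly on $u$ and is a spray (Section \ref{pol}). No complete curves are involved.

Several ideas are borrowed. Lifting sprays to $L^\times$, and obtaining the vertical direction from two different lifts, go back to \cite{KZ24b}. Section \ref{orb} imitates the treatment of orbits of algebraically generated groups in \cite{AFKKZ13}. The use of conjugate points to keep the field of definition is analogous to Koll\'ar's combs with conjugate teeth \cite{Kol99}.

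\section{Preliminaries}\label{pre}

\begin{defi}\label{pre.d1}
Let $Y$ be a smooth variety. A \emph{spray} on $Y$ is a vector bundle $E\to Y$ with a morphism $s\colon E\to Y$ such that $s(0_y)=y$ for all $y$. The variety $Y$ is \emph{elliptic} if it has a spray for which every $s|_{E_y}$ is a submersion at $0_y$.

A \emph{local spray} of rank $N$ at $y\in Y$ is a morphism $F\colon U\times\A^N\to Y$ with $F(u,0)=u$, where $U\subset Y$ is an open neighborhood of $y$, called the \emph{domain} of $F$. We write $F_y=F(y,\cdot)$. For a family $\cF$ of local sprays, $\cS_y(\cF)\subset T_yY$ is the span of the images of the differentials $d_0F_y$, where $F\in\cF$ is a local spray at $y$. For the family of all local sprays we write $\cS_y$.
\end{defi}

The space $\cS_y$ is spanned by the \emph{velocities} $\partial_tF(y,0)$ of local sprays of rank 1. Gromov's Localization Lemma \cite[3.5.B]{Gro89} and the equivalence of ellipticity and subellipticity \cite{KZ24a} give the following criterion; see \cite[Lemma 2.5]{KZ25}.

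\begin{prop}\label{pre.p1}
A smooth variety $Y$ is elliptic if and only if $\cS_y=T_yY$ for every $y\in Y$.
\end{prop}

\begin{rem}\label{pre.r1}
(1) A unit is constant along every $F_y$, so its differential vanishes on $\cS_y$. Hence all units on an elliptic variety are constant.

(2) Let $\pi\colon Y\to X$ be a Zariski locally trivial bundle of smooth varieties. For a local section $\sigma$ and a local spray $F$ at $\sigma(x)$, the map $\pi(F(\sigma(u),a))$ is a local spray at $x$. Hence $X$ is elliptic if $Y$ is; cf.\ \cite[Proposition 2.1]{KZ24b}.
\end{rem}

We need Gromov's Localization Lemma along a morphism, so we include its proof in this form.

\begin{lem}\label{pre.l1}
Let $F\colon U\times\A^N\to Y$ be a local spray and $f\colon C\to Y$ be a morphism from a smooth affine variety. Let $h\in\cO(C)$ be a nonzero function vanishing on $f^{-1}(Y\setminus U)$. Then for all large $r$ the map $(c,a)\mapsto F(f(c),h(c)^ra)$ extends from $\{h\ne0\}\times\A^N$ to a morphism $\tF\colon C\times\A^N\to Y$, and $\tF(c,0)=f(c)$.
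\end{lem}

\begin{proof}
The question is local on $C$. Thus we may assume that $C=\Spec A$ is mapped by $f$ into an affine open set $Y_1\subset Y$. Let $x_1,\dots,x_s$ generate $\cO(Y_1)$, and let $\Phi(c,a)=F(f(c),a)$ on $\Spec A_h[a]$. The closed set $\Phi^{-1}(Y\setminus Y_1)$ misses $\{a=0\}$. So it lies in the zero locus of some $R\in A_h[a]$ with $R(c,0)=1$. Replacing $R$ by a power we can write $\Phi^*x_i=R_i/R$ with $R_i\in A_h[a]$, and then $R_i(c,0)=f^*x_i\in A$. For large $r$ we have $R(c,h^ra)\in1+hA[a]$ and $R_i(c,h^ra)\in A[a]$. Hence the map is regular near $\{h=0\}\times\A^N$. The last equality holds by continuity.
\end{proof}

The next lemma collects known facts. For a torus it only uses the equality $\Pic(V\times\A^N)=\Pic V$.

\begin{lem}\label{pre.l2}
Let $G$ be a linear algebraic group, $V$ be a smooth affine variety, and $P\to V\times\A^N$ be a principal $G$-bundle. Then every section of $P$ over $V\times\{0\}$ extends to $V\times\A^N$.
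\end{lem}

\begin{proof}
By induction we may assume $N=1$. In characteristic zero the finite \'etale cover $P/G^\circ$ of $V\times\A^1$ is pulled back from $V$. So the induced section of $P/G^\circ$ extends, and we may assume that $G$ is connected. It is enough to show that $P$ is trivial, since any section can be corrected by a morphism $V\to G$. Principal bundles under unipotent groups over affine varieties are trivial. Hence we may divide by the unipotent radical and assume that $G$ is reductive.

We now use three theorems on a connected reductive group $G$ over $\bk$.
\begin{itemize}
\item[(a)] For a field $K\supset\bk$, every principal $G$-bundle on $\A^1_K$ is pulled back from $\Spec K$ \cite{RR84}.
\item[(b)] A generically trivial principal $G$-bundle on a smooth variety is Zariski locally trivial \cite[Th\'eor\`eme 3.2]{CTO92}.
\item[(c)] A Zariski locally trivial principal $G$-bundle on $V\times\A^1$ is pulled back from $V$ \cite[Theorem 3.3.7]{AHW18}.
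\end{itemize}
Since $P$ is trivial over $V\times\{0\}$, statement (a) with $K=\bk(V)$ shows that $P$ is generically trivial. By (b) and (c) it is trivial.
\end{proof}

\begin{cor}\label{pre.c1}
Let $\pi\colon Y\to X$ be a principal bundle of smooth varieties under a linear algebraic group. Every local spray $F\colon U\times\A^N\to X$ with affine domain has a \emph{lift}, that is, a local spray $F'\colon\pi^{-1}(U)\times\A^N\to Y$ with $\pi(F'(y,a))=F(\pi(y),a)$.
\end{cor}

\begin{proof}
The variety $V=\pi^{-1}(U)$ is affine. Pull $Y$ back by the map $(y,a)\mapsto F(\pi(y),a)$, and extend the tautological section over $V\times\{0\}$ by Lemma \ref{pre.l2}.
\end{proof}

\section{Orbits of sprays}\label{orb}

\begin{defi}\label{orb.d1}
Let $\cF$ be a family of local sprays on a smooth variety $Y$ whose domains cover $Y$. We call $\cF$ \emph{composable} if the following holds. Whenever $F\in\cF$ is a local spray at $y$ and the image of $F_y$ meets the domain $U'$ of $F'\in\cF$, there are a local spray $F''\in\cF$ at $y$ and a nonzero polynomial $h$ such that
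\[
F_y(a)\in U'\quad\text{and}\quad F''_y(a,b)=F'\bigl(F_y(a),h(a)b\bigr)\qquad\text{if }h(a)\neq0 .
\]
A closed subset $Z\subset Y$ is \emph{$\cF$-stable} if it contains the image of $F_z$ for every $z\in Z$ and every local spray $F\in\cF$ at $z$.
\end{defi}

\begin{exa}\label{orb.e1}
The family of all local sprays is composable, and so is the family of all local sprays with affine domain. Indeed, we may assume that the domain $U$ of $F$ is affine. Apply Lemma \ref{pre.l1} to $F'$, to the morphism $f=F$ on $C=U\times\A^N$, and to a function that vanishes on $F^{-1}(Y\setminus U')$ but not on all of $\{y\}\times\A^N$.
\end{exa}

\begin{lem}\label{orb.l1}
Let $\cF$ be composable. Every $y\in Y$ lies in a smallest $\cF$-stable set $Z_y$. This set is the closure of the image of $F_y$ for some $F\in\cF$, so it is irreducible. Furthermore, $\dim Z_u\ge\dim Z_y$ for all $u$ near $y$.
\end{lem}

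\begin{proof}
Choose $F\in\cF$ for which the closure $Z$ of the image of $F_y$ has the largest dimension. Every stable set containing $y$ contains $Z$. Suppose that the domain $U'$ of $F'\in\cF$ meets $Z$, and take $F''$ as in Definition \ref{orb.d1}. The closure of the image of $F''_y$ is irreducible and contains $Z$, so it equals $Z$. Thus the image of $F'_z$ lies in $Z$ for a dense set of $z\in Z\cap U'$, and hence for all $z\in Z\cap U'$. So $Z$ is stable and $Z_y=Z$.

At a general point $a$ the differential of $F_y$ has rank $\dim Z_y$. For $u$ near $y$ the rank of the differential of $F_u$ at $a$ is at least as large, and the image of $F_u$ lies in $Z_u$.
\end{proof}

An automorphism $\tau$ of $Y$ transforms a local spray $F$ into the local spray $\tau F(\tau^{-1}u,a)$.

\begin{prop}\label{orb.p1}
Let a torus $T$ act on a smooth variety $Y$ whose units are constant. Let $\cF$ be a $T$-invariant composable family such that
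\[
T_yY=\cS_y(\cF)+T_y(Ty)\qquad\text{for all }y\in Y.
\]
Then for every $y\in Y$ there is a local spray $F\in\cF$ at $y$ such that $F_y$ is dominant.
\end{prop}

\begin{proof}
We must show that $Z_y=Y$. By invariance, $Z_{\tau y}=\tau Z_y$ for $\tau\in T$. At a smooth point $z$ of $Z_y$ we have $\cS_z(\cF)\subset T_zZ_y$. Hence the action map $T\times Z_y\to Y$ has surjective differential at $(1,z)$, and $TZ_y$ contains a dense open subset of $Y$.

Let $Z$ be one of the sets $Z_y$ of the smallest dimension. For $z\in Z$ we have $Z_z\subset Z$, so $Z_z=Z$. Therefore $\dim Z_u=\dim Z$ for all $u$ in the dense set $TZ$. By the last statement of Lemma \ref{orb.l1}, all the sets $Z_y$ have this smallest dimension. It follows that $Z_z=Z_y$ whenever $z\in Z_y$, so these sets form a partition of $Y$. Since $TZ_y$ meets $TZ$, each of them is a translate of $Z$.

Let $H\subset T$ be the stabilizer of $Z$, and consider
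\[
\Lambda=\{(y,\tau H)\in Y\times T/H\mid y\in\tau Z\}.
\]
This set is closed because its preimage in $Y\times T$ is closed. It is irreducible because it is the image of $T\times Z$. The projection $\Lambda\to Y$ is bijective. Since $Y$ is smooth and the characteristic is zero, it is an isomorphism by Zariski's Main Theorem. So we get a surjective morphism from $Y$ onto the torus $T/H$. As the units on $Y$ are constant, $H=T$. Thus $Z=Y$.
\end{proof}

\section{Cancellation of poles}\label{pol}

\begin{nota}\label{pol.n1}
In this section a torus $T$ acts on a smooth variety $Y$. For a homomorphism $\lambda\colon\G_m\to T$ we let $\xi_\lambda(y)\in T_yY$ be the derivative of $z\mapsto\lambda(z)y$ at $z=1$. We fix $\lambda$, a point $y_0\in Y$, and a local spray $F\colon U\times\A^N\to Y$ at $y_0$ such that $U$ is affine and $F_{y_0}$ is dominant.
\end{nota}

We first find the polar parts over a finite cover of some open subset of $U$. This subset need not contain $y_0$.

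\begin{lem}\label{pol.l1}
There are a dense affine open set $U^\circ\subset U$, a finite \'etale cover $\rho\colon W\to U^\circ$, integers $m,n\geq1$, and $\alpha\in\cO(W)[z,z^{-1}]^N$ such that the morphism
\[
\Psi\colon W\times\G_m\times\A^N\to Y,\qquad\Psi(w,z,b)=\lambda(z^m)\,F\bigl(\rho(w),\,\alpha(w,z)+z^nb\bigr),
\]
extends to $W\times\A^1\times\A^N$.
\end{lem}

\begin{proof}
Let $K=\bk(U)$ and let $\bK$ be its algebraic closure. The morphism $(u,a)\mapsto(u,F(u,a))$ from $U\times\A^N$ to $U\times Y$ is dominant, since it is a submersion at $(y_0,a)$ for general $a$. Hence the induced morphism $F_{\bK}\colon\A^N_{\bK}\to Y_{\bK}$ is dominant, and its image contains a dense open set $\Omega$.

Pick $y_1\in\Omega(\bK)$. The curve $z\mapsto\lambda(z)^{-1}y_1$ meets $\Omega$, so its generic point lies in the image of $F_{\bK}$. By the Newton--Puiseux theorem there are $m\geq1$ and $a(z)\in\bK((z))^N$ such that
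\[
\Theta(z,a(z))=y_1,\qquad\text{where }\ \Theta(z,a)=\lambda(z^m)F_{\bK}(a).
\]
Let $Y_1\subset Y_{\bK}$ be an affine neighborhood of $y_1$, and let $x_1,\dots,x_s$ be generators of $\cO(Y_1)$ vanishing at $y_1$. The $\bK((z))$-point $(z,a(z))$ of $\G_m\times\A^N$ lies in a principal open set $\{R\ne0\}\subset\Theta^{-1}(Y_1)$. We may assume that $\Theta^*x_i=R_i/R$, where $R,R_i\in\bK[z,z^{-1},a]$. Then
\[
R(z,a(z))=\kappa z^\nu+\text{higher order terms},\qquad R_i(z,a(z))=0,
\]
for some $\nu\in\mathbb Z$ and some nonzero $\kappa\in\bK$.

Let $\alpha$ be the sum of the terms of $a(z)$ of degree less than $n$. The entries of $\alpha+z^nb-a(z)$ belong to $z^n\bK[b][[z]]$. The Taylor coefficients of $R$ and $R_i$ at $a(z)$ are finitely many Laurent series which do not depend on $n$. So, for large $n$, Taylor's formula gives
\[
R(z,\alpha+z^nb)\in\kappa z^\nu+z^{\nu+1}\bK[z,b],\qquad R_i(z,\alpha+z^nb)\in z^{\nu+1}\bK[z,b].
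\]
Thus the quotients $R_i/R$ become regular near $\{z=0\}$, and $\Theta(z,\alpha+z^nb)$ extends to a morphism $\A^{1+N}_{\bK}\to Y_{\bK}$.

This morphism and $\alpha$ are defined over a finite extension $K'$ of $K$. Let $W$ be the normalization in $K'$ of a dense affine open set $U^\circ\subset U$. If $U^\circ$ is small enough, then $W\to U^\circ$ is \'etale, the coefficients of $\alpha$ are regular on $W$, and the morphism spreads out to $W\times\A^{1+N}$.
\end{proof}

\begin{lem}\label{pol.l2}
Keep the notation of Lemma \ref{pol.l1}. Let $f\colon C\to Y$ be a morphism from a smooth affine variety, and let $D\ne\emptyset$ be the zero scheme of a nonzero function $q\in\cO(C)$. Suppose that $f|_D=\rho\circ\sigma$ for a morphism $\sigma\colon D\to W$. Then there are $e\geq0$ and $\beta\in\cO(C)^N$ with the following property. If $a\colon C\dashrightarrow\A^N$ is a rational map such that $q^{-n}(a-\beta/q^e)$ is regular near $D$, then the rational map
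\begin{equation}\label{pol.eq1}
c\longmapsto\lambda(q(c)^m)\,F(f(c),a(c))
\end{equation}
is regular near $D$.
\end{lem}

\begin{proof}
Let $C'=C\times_YW$, with projections $p\colon C'\to C$ and $w\colon C'\to W$. The morphism $p$ is \'etale and separated. So the section over $D$ given by $\sigma$ is open and closed in $p^{-1}(D)$. Remove the rest of $p^{-1}(D)$ from $C'$. Now $p$ is an isomorphism over $D$. Being \'etale, it is also an isomorphism over each thickening $\{q^j=0\}$.

Choose $e$ so that $z^e\alpha$ is a polynomial in $z$. Then $q^e\alpha(w,q)$ is regular on $C'$. Since $C$ is affine, there is $\beta\in\cO(C)^N$ which agrees with it modulo $q^{e+n}$. If $a$ is as in the statement, then $b=q^{-n}(a-\alpha(w,q))$ is regular near $p^{-1}(D)$. The pullback of \eqref{pol.eq1} to $C'$ equals $\Psi(w,q,b)$, so it is regular near $p^{-1}(D)$. Regularity of a rational map can be checked after an \'etale base change, and the lemma follows.
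\end{proof}

The next proposition is the main step. Theorem \ref{int.t2} uses only the case $\Gamma=\{1\}$; the finite group is needed for twisted tori. Groups act trivially on the parameter spaces of sprays.

\begin{prop}\label{pol.p1}
In Notation \ref{pol.n1}, suppose that the action of $T$ extends to an action of a semidirect product $T\rtimes\Gamma$, where $\Gamma$ is a finite group acting freely on $Y$. Suppose also that $U$ is $\Gamma$-invariant and $F$ is $\Gamma$-equivariant. Then $\xi_\lambda(y_0)$ is a linear combination of the velocities at $y_0$ of $\Gamma$-equivariant local sprays of rank $1$.
\end{prop}

\begin{proof}
Take $U^\circ,W,m,n$ from Lemma \ref{pol.l1}. For $\gamma\in\Gamma$ put $\lambda_\gamma=\gamma\lambda\gamma^{-1}$.

\emph{Step 1. The position of the poles.} Since $F_{y_0}$ is dominant, there is $a_0\in\A^N$ such that the $\Gamma$-orbit of $F(y_0,a_0)$ lies in $U^\circ$. Let $B\subset U$ be an invariant affine neighborhood of $y_0$ which is mapped into $U^\circ$ by $g(u)=F(u,a_0)$. Let $B'=B\times_{U^\circ}W$ be the pullback of $W$ by $g$. It is a finite \'etale cover of $B$, possibly disconnected.

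Choose $\theta\in\cO(B')$ taking distinct nonzero values at the points over $\Gamma y_0$. Apart from this, these values are arbitrary. After shrinking $B$, the function $\theta$ has no zeros and separates the points over each $\Gamma$-orbit in $B$. On $C=B\times\A^1$ define regular functions
\[
q(u,t)=\prod_{v\in B'\text{ over }u}\bigl(1-\theta(v)t\bigr),\qquad q_\gamma(u,t)=q(\gamma^{-1}u,t),\qquad Q=\prod_{\gamma\in\Gamma}q_\gamma .
\]
They are equal to $1$ on $B\times\{0\}$. The zero scheme $D$ of $q$ is finite \'etale over $B$, and it is isomorphic to $B'$ by means of $t=1/\theta(v)$. The zero schemes $\gamma D$ of the functions $q_\gamma$ are pairwise disjoint.

Consider the equivariant morphism
\[
f\colon C\to Y,\qquad f(u,t)=F\bigl(u,(1-Q(u,t))^2a_0\bigr).
\]
It satisfies
\begin{equation}\label{pol.eq2}
f(u,0)=u,\qquad\partial_tf(u,0)=0,
\end{equation}
and $f(u,t)=g(u)$ on $\{Q=0\}$. In particular, $f|_D$ factors through $W$ by means of $D\simeq B'\to W$. Let $e$ and $\beta$ be given by Lemma \ref{pol.l2}.

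\emph{Step 2. The spray.} The invariant closed set $f^{-1}(Y\setminus U)\cup(B\times\{0\})$ is disjoint from $\{Q=0\}$. Hence it lies in the zero locus of some $h\in\cO(C)$ with $h\equiv1\pmod Q$. Replacing $h$ by the product of its translates, we make it invariant. By Lemma \ref{pre.l1} there are $r$ and a morphism
\[
\tF\colon C\times\A^N\to Y,\qquad\tF(c,a)=F(f(c),h(c)^ra)\quad\text{if }h(c)\neq0 .
\]
It is equivariant.

The function $h$ is invertible modulo $q^{e+n}$. By the Chinese remainder theorem there is $\beta'\in\cO(C)^N$ such that
\begin{equation}\label{pol.eq3}
h^{r+2}\beta'\equiv(Q/q)^e\beta\pmod{q^{e+n}}
\end{equation}
and $\beta'\equiv0\pmod{q_\gamma^{e+n}}$ for $\gamma\neq1$. The sum of the translates of $\beta'$ also satisfies \eqref{pol.eq3}. We replace $\beta'$ by this invariant sum. For $c\in C$ with $Q(c)\neq0$ put
\begin{equation}\label{pol.eq4}
F^\theta(c)=\Bigl(\prod_{\gamma\in\Gamma}\lambda_\gamma\bigl(q_\gamma(c)^m\bigr)\Bigr)\,\tF\Bigl(c,\frac{h(c)^2\beta'(c)}{Q(c)^e}\Bigr).
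\end{equation}
This morphism is equivariant, because $q_\gamma(\delta c)=q_{\delta^{-1}\gamma}(c)$ and $\lambda_\gamma(z)\delta=\delta\lambda_{\delta^{-1}\gamma}(z)$ for $\delta\in\Gamma$.

Near $D$ the factors with $\gamma\ne1$ are regular maps into $T$. The remaining expression is \eqref{pol.eq1} with $a=h^{r+2}\beta'/Q^e$. By \eqref{pol.eq3} and Lemma \ref{pol.l2} it is regular near $D$. By equivariance, $F^\theta$ is regular near every $\gamma D$. So it is a morphism $B\times\A^1\to Y$.

\emph{Step 3. The velocity.} The function $h^2$ is divisible by $t^2$, and $\tF(c,0)=f(c)$. By \eqref{pol.eq2}, the last factor in \eqref{pol.eq4} equals $u$ at $t=0$ and has zero $t$-derivative there. Thus $F^\theta$ is a local spray at $y_0$, and
\[
\partial_tF^\theta(y_0,0)=m\sum_{\gamma\in\Gamma}\partial_tq_\gamma(y_0,0)\,\xi_{\lambda_\gamma}(y_0)=-m\sum_{\gamma\in\Gamma}s_\gamma\,\xi_{\lambda_\gamma}(y_0),
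\]
where $s_\gamma$ is the sum of the values of $\theta$ at the points over $\gamma^{-1}y_0$. As $\theta$ varies, the vector $(s_\gamma)$ runs over a dense subset of $\bk^\Gamma$. Since $m\neq0$ in $\bk$, the span of the velocities contains every $\xi_{\lambda_\gamma}(y_0)$, and in particular $\xi_\lambda(y_0)$.
\end{proof}

\section{Main Theorem}\label{main}

We can now prove the general criterion.

\begin{thm}\label{main.t1}
Let a connected linear algebraic group $G$ act on a smooth variety $Y$ so that
\begin{equation}\label{main.eq1}
T_yY=\cS_y+T_y(Gy)\qquad\text{for all }y\in Y .
\end{equation}
Then $Y$ is elliptic if and only if all units on $Y$ are constant.
\end{thm}

\begin{proof}
The condition is necessary by Remark \ref{pre.r1}(1). Suppose that the units are constant, and let $T\subset G$ be a maximal torus. The Lie algebra of $G$ is spanned by that of $T$ and those of the $\G_a$-subgroups of $G$. Every $\G_a$-action is a local spray, so \eqref{main.eq1} remains true with $T$ in place of $G$.

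Fix $y_0\in Y$. Proposition \ref{orb.p1}, applied to the family of all local sprays, gives a local spray $F$ at $y_0$ with $F_{y_0}$ dominant. We may shrink its domain to an affine one. By Proposition \ref{pol.p1} with $\Gamma=\{1\}$, we have $\xi_\lambda(y_0)\in\cS_{y_0}$ for every $\lambda\colon\G_m\to T$. These vectors span $T_{y_0}(Ty_0)$. Hence $\cS_{y_0}=T_{y_0}Y$, and $Y$ is elliptic by Proposition \ref{pre.p1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{int.t2}]
Let $\pi\colon Y\to X$ be the projection. Since $X$ is elliptic, Corollary \ref{pre.c1} shows that $d\pi$ maps $\cS_y$ onto $T_{\pi(y)}X$ for every $y\in Y$. The kernel of $d\pi$ at $y$ is $T_y(G^\circ y)$. So Theorem \ref{main.t1} applies to the action of $G^\circ$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{int.c1}]
The fiber product $Y$ is a Zariski locally trivial principal $\G_m^s$-bundle. By Remark \ref{pre.r1}(2) we may assume that $X$ is elliptic, and then the units on $X$ are constant. In a local trivialization, every unit on $Y$ is a unit on the base times a character of $\G_m^s$. The character does not depend on the trivialization. So the nonconstant units on $Y$ correspond to the nowhere vanishing sections of the bundles $L_1^{n_1}\otimes\dots\otimes L_s^{n_s}$ with $(n_1,\dots,n_s)\neq0$. The first statement now follows from Theorem \ref{int.t2}.

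A complete elliptic variety $X$ is unirational, hence simply connected \cite{Ser59}. A line bundle of finite order greater than $1$ would give a nontrivial connected \'etale cover of $X$. Thus $\Pic X$ has no torsion, which yields the second statement.
\end{proof}

\begin{rem}
Nothing is lost by assuming that $G$ is linear. Otherwise $G^\circ$ has a nontrivial abelian variety $A$ as a quotient. A torsor under $A$ over a field has finite order, so the total space $Y$ of a principal $G$-bundle has a dominant rational map to a variety isogenous to $A$. Then $Y$ is not unirational, and so it is not elliptic.
\end{rem}

\section{Twisted tori and homogeneous fibers}\label{oth}

Over a noncomplete base there are also twisted $\G_m$-fibrations. They are torsors under nonconstant tori of rank $1$, and they were studied in \cite[Section 2.3]{KZ24b} under the curve-orbit assumption. We can treat tori of any rank without this assumption. Recall that a torus over a smooth variety becomes constant on a finite \'etale Galois cover.

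\begin{thm}\label{oth.t1}
Let $Y\to X$ be a torsor under a torus over an elliptic variety $X$. Let $\tX\to X$ be a connected finite \'etale Galois cover on which the torus becomes constant. Then $Y$ is elliptic if and only if all units on $\tY=Y\times_X\tX$ are constant.
\end{thm}

\begin{proof}
Let $\Gamma$ be the Galois group and $T$ be the constant torus. Then $\tY\to X$ is a principal $(T\rtimes\Gamma)$-bundle and $\tY\to Y$ is a principal $\Gamma$-bundle. If $Y$ is elliptic, then so is $\tY$ by Corollary \ref{pre.c1}, and its units are constant.

Conversely, suppose that these units are constant. Let $\cF$ be the family of the lifts to $\tY$ of all local sprays on $X$ with affine domain. Every morphism $\A^N\to T\rtimes\Gamma$ is constant. Hence two morphisms $\A^N\to\tY$ coincide if they have the same projection to $X$ and agree at one point. This has two consequences. First, lifts are unique, and therefore $(T\rtimes\Gamma)$-equivariant. Second, the identity in Definition \ref{orb.d1} passes from three local sprays on $X$ to their lifts. So $\cF$ is $T$-invariant, and it is composable by Example \ref{orb.e1}.

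Since $X$ is elliptic, $T_y\tY=\cS_y(\cF)+T_y(Ty)$ for all $y\in\tY$. By Proposition \ref{orb.p1}, at every $y_0\in\tY$ there is $F\in\cF$ with $F_{y_0}$ dominant. Its domain is affine and $\Gamma$-invariant. Proposition \ref{pol.p1} now shows that $T_{y_0}\tY$ is spanned by the velocities of $\Gamma$-equivariant local sprays. These descend to local sprays on $Y=\tY/\Gamma$, so $Y$ is elliptic.
\end{proof}

\begin{thm}\label{oth.t2}
Let $X$ be elliptic, $P\to X$ be a principal bundle under a connected linear algebraic group $G$, and $H\subset G$ be a closed subgroup. Suppose that the pullback of $P$ to $Y=P/H$ is Zariski locally trivial. Then $Y$ is elliptic if and only if all units on $Y$ are constant.
\end{thm}

The assumption holds, for instance, if $P$ itself is Zariski locally trivial, or if $Y\to X$ is a Severi--Brauer scheme.

\begin{proof}
Suppose that the units on $Y$ are constant. Let $G'$ be the normal subgroup generated by the $\G_a$-subgroups of $G$. Then $T=G/G'H$ is a torus, and $Y_1=P/G'H$ is a principal $T$-bundle over $X$. The projection $\eta\colon Y\to Y_1$ is surjective, so the units on $Y_1$ are constant. By Theorem \ref{int.t2}, $Y_1$ is elliptic.

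Write the points of $Y=P\times^G(G/H)$ as classes $[p,gH]$. By assumption, each $y\in Y$ has an affine neighborhood $V$ with an $X$-morphism $p\colon V\to P$. Then $v=[p(v),\phi(v)]$ for a morphism $\phi\colon V\to G/H$. Every homomorphism $\varepsilon\colon\G_a\to G$ gives a local spray $(v,t)\mapsto[p(v),\varepsilon(t)\phi(v)]$. The fibers of $G/H\to T$ are the $G'$-orbits, so the velocities of these sprays span $\ker d_y\eta$.

Now let $F_1$ be a local spray of rank $1$ at $\eta(y)$. Shrink $V$ so that $\mu(v,t)=F_1(\eta(v),t)$ is defined on $V\times\A^1$. By Lemma \ref{pre.l2}, $p$ extends to a morphism $\tilde p\colon V\times\A^1\to P$ with the same projection to $X$ as $\mu$. Then $F(v,t)=[\tilde p(v,t),\phi(v)]$ is a local spray at $y$. The maps $\eta\circ F$ and $\mu$ differ by a morphism $V\times\A^1\to T$ equal to $1$ at $t=0$, so they coincide. Thus $d_y\eta$ maps $\cS_y$ onto $T_{\eta(y)}Y_1$, and $\cS_y=T_yY$. The converse is Remark \ref{pre.r1}(1).
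\end{proof}

The local triviality assumptions in Theorem \ref{oth.t2} and Remark \ref{pre.r1}(2) cannot be dropped.

\begin{exa}\label{oth.e1}
Let $X=\SL_3/\SO_3$ be the variety of ternary quadratic forms of determinant $1$. It is elliptic, since the $\G_a$-subgroups of $\SL_3$ generate a transitive action. Let
\[
Y=\{(\omega,x_0,x)\in X\times\A^1\times\A^3\mid x_0^2+\omega(x)=1\}.
\]
Write $|x|^2=x_1^2+x_2^2+x_3^2$, and let $S=\{x_0^2+|x|^2=1\}$, so that $S\simeq\SO_4/\SO_3\simeq\SL_2$. The map
\[
\SL_3\times S\to Y,\qquad(g,x_0,x)\mapsto(\omega_g,x_0,g^{-1}x),\quad\text{where }\omega_g(x)=|gx|^2,
\]
is a principal bundle under $\SO_3\simeq\PGL_2$, and its total space $\SL_3\times\SL_2$ is elliptic. In particular, the units on $Y$ are constant. Also, $Y\to X$ is the bundle with fiber $\SO_4/\SO_3$ associated with a principal $\SO_4$-bundle. \emph{However, $Y$ is not elliptic.}

Indeed, let $K=\bk(Y)$ and let $\omega$ be the generic form. By Gram--Schmidt orthogonalization, $\bk(X)$ is purely transcendental over a field $\bk(a,b)$ in two independent variables, and $\omega\simeq\langle a,b,(ab)^{-1}\rangle$. The generic fiber of $Y\to X$ is a smooth quadric with the rational point $(1,0,0,0)$, so $K$ is purely transcendental over $\bk(X)$. The form $\langle1,a,b,ab\rangle$ is anisotropic over $\bk(a,b)$. Hence $\langle1\rangle\perp\omega$ is anisotropic over $K$.

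A local spray of rank $1$ on $Y$ gives a $K[t]$-point $(\omega(t),x_0(t),x(t))$ with $\omega(0)=\omega$. By statement (a) in the proof of Lemma \ref{pre.l2}, applied to $\SO_3$, the form $\omega(t)$ is isomorphic to $\omega$ over $K[t]$. So $x_0(t)^2+\omega(x'(t))=1$ for some $x'(t)\in K[t]^3$. By anisotropy the terms of highest degree cannot cancel, and $x_0(t)$ is constant. Therefore $dx_0$ vanishes on $\cS_y$ for all $y$, although $x_0$ is a nonconstant function on $Y$.
\end{exa}

The group $\PGL_2$ acts on $S\simeq\SL_2$ by conjugation, so $Y$ is a semisimple group scheme over $X$. Thus Theorem \ref{int.t2} does not extend to nonconstant semisimple group schemes. The base $Y$ of the $\PGL_2$-bundle in this example is affine, and we leave the following question open.

\medskip
\noindent{\bf Question 2.} \emph{Let $X$ be a smooth complete variety that carries a principal bundle, under a linear algebraic group, with elliptic total space. Is $X$ elliptic?}
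\medskip

Such an $X$ is unirational, so this is a special case of Gromov's question on the ellipticity of smooth complete unirational varieties \cite[Question 4.1]{Zai24}.

\end{document}
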